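\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On tiled annuli and the arc index of an adequate link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the arc index of a non-split adequate link is the total number of circles in the all-$A$ and all-$B$ states of an adequate diagram. Del Valle V\'ilchez and Lowrance deduced this formula from theorems of K\'alm\'an and of Dynnikov and Prasolov on Legendrian links. We use neither theorem. Instead, we join two grid diagrams of the link by annuli, tile the annuli with rectangles, and find a minimal arc presentation by an Euler characteristic count.
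\end{abstract}

\maketitle

\section{Introduction}

View $S^3$ as an open book with disk pages and an unknotted binding. An \textit{arc presentation} of a link $L$ places $L$ in finitely many pages with one arc in each. The smallest number of pages that suffices is the \textit{arc index} $\alpha(L)$.

Let $L$ be non-split with crossing number $c(L)$. Bae and Park \cite{BP} proved that $\alpha(L)\leq c(L)+2$, and a lower bound of Morton and Beltrami \cite{MB} gives equality for alternating links. Park and Seo \cite{PS} conjectured a formula for the larger class of adequate links, and Beltrami \cite{Bel} found minimal arc presentations for some of these links.

Giving every crossing of a diagram $D$ its $A$-resolution produces a set $s_AD$ of $|s_AD|$ circles, the \textit{all-$A$ state}. The \textit{all-$B$ state} $s_BD$ is defined likewise. Following Lickorish and Thistlethwaite \cite{LT}, we call $D$ \textit{$A$-adequate} if the two arcs replacing each crossing belong to different circles of $s_AD$, and \textit{adequate} if the same also holds for $s_BD$. Del Valle V\'ilchez and Lowrance settled the conjecture of Park and Seo with the following result. The integer $\rho(D)$ is defined in Section~\ref{sec:adeq}.

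\begin{theorem}[{\cite[Th. 1.2]{dVL}}]\label{thm:main}
If $D$ is an adequate diagram of a non-split link $L$, then
\[\alpha(L)=|s_AD|+|s_BD|=c(L)+2\rho(D).\]
\end{theorem}

Here $D$ has at least one crossing. For the crossingless circle the first equality is obvious, and the formula involving $\rho$ does not apply.

The lower bound on $\alpha(L)$ follows from classical facts about the Kauffman polynomial, so the difficulty is to produce a small arc presentation. The proof in \cite{dVL} obtains one from two results of contact topology. K\'alm\'an \cite{Kal} computed the maximum Thurston--Bennequin number $\overline{tb}$ of an $A$-adequate link. Dynnikov and Prasolov \cite{DP13} proved that $\alpha(L)=-\overline{tb}(L)-\overline{tb}(L^*)$, where $L^*$ is the mirror image, as a consequence of their long analysis of bypasses.

Our proof needs no contact structures or bypasses. We draw $D$ as a grid diagram with $|s_AD|$ northwest corners, and again as a grid diagram with $|s_BD|$ northeast corners. The next theorem combines the two drawings.

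\begin{theorem}\label{thm:two}
Let $D$ be a diagram of a nontrivial non-split link $L$, and let $R$ and $R'$ be grid diagrams whose plane pictures are isotopic to $D$. If $R$ has $a$ northwest corners and $R'$ has $b$ northeast corners, then $\alpha(L)\leq a+b$.
\end{theorem}

Theorem~\ref{thm:two} is a special case of the formula of Dynnikov and Prasolov, and our contribution is a short direct proof of it. Apart from general position, that proof quotes only Cromwell's theorem on grid moves.

Several of its ideas come from earlier work. The closest is the proof of the generalized Jones conjecture by LaFountain and Menasco \cite{LM}. They stabilize two braids in opposite ways until the braids cobound annuli, and then simplify the annuli. We follow that plan for grid diagrams. Our tiles, and the reduction in Lemma~\ref{lem:wrinkle}, come from the rectangular diagrams of surfaces and wrinkle moves of Dynnikov and Prasolov \cite{DP17,DPleg}, which build on the foliation methods of \cite{BM,Dyn}. The drawing in Lemma~\ref{lem:draw} is K\'alm\'an's refinement \cite{Kal} of a construction of Ng \cite{Ng}. We prove everything that we take from these sources.

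Section~\ref{sec:pre} fixes notation and states the results that we quote. In Section~\ref{sec:adeq}, we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:two}. In Section~\ref{sec:annuli}, we prove Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:pre}

This section reviews grid diagrams, their moves, and the lower bound on arc index.

\subsection{Grid diagrams}
Write the points of $S^3\subset\mathbb{C}^2$ as $(e^{ix}\cos s,\,e^{iy}\sin s)$, where $0\leq s\leq\pi/2$ and $(x,y)$ lies in the torus $T=S^1\times S^1$. The binding is the circle $s=0$, with coordinate $x$, and the pages are the disks on which $y$ is constant. A point $(x,y)\in T$ determines an arc in $S^3$, namely the radius of the page $y$ that ends at the binding point $x$.

A finite set $N\subset T$ therefore determines a bipartite graph in $S^3$, which we also call $N$. Its edges are the points of $N$. Its vertices are the \textit{columns} $\{x\}\times S^1$ and the \textit{rows} $S^1\times\{y\}$ that meet $N$. If every vertex has degree two, then $N$ is a \textit{grid diagram}. A grid diagram is the same thing as an arc presentation with one arc for each row. To obtain its \textit{plane picture}, cut $T$ into a square and join the two points in each row and column, with vertical segments passing over horizontal ones. We orient $S^3$ so that this is a diagram of the link $N$; see \cite{Cro,Dyn}.

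Let $C$ be a component of a grid diagram, with $n(C)$ rows. In its plane picture, let $w(C)$ be the writhe, and let $a(C)$ and $b(C)$ count the northwest and northeast corners. Let $\lambda_\pm(C)$ be the linking number of $C$ with its translate by $(\epsilon,\pm\epsilon)$, for small $\epsilon>0$. Then
\begin{equation}\label{eq:lambda}
\begin{gathered}
\lambda_+(C)=w(C)-a(C),\qquad \lambda_-(C)=w(C)+b(C),\\
\lambda_-(C)-\lambda_+(C)=n(C).
\end{gathered}
\end{equation}
Indeed, each crossing of $C$ gives two crossings of the same sign between $C$ and its translate. For $\lambda_+$, there is also one negative crossing at each northwest corner and at each southeast corner, and these two kinds of corner are equally numerous. The second formula is the mirror image of the first. The third holds because each column has one top corner.

\subsection{Rectangle moves}
Write $[x,x']$ for the positively oriented arc of $S^1$ from $x$ to $x'\neq x$. A \textit{rectangle} is a product $r=I\times J$ of two such arcs. Let $d_I(x)$ be the distance in $I$ from $x$ to $\partial I$, and define $\Delta_r\subset S^3$ as the closure of the set
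\begin{equation}\label{eq:disk}
(x,y)\in\operatorname{int} r,\qquad \tan s=d_I(x)/d_J(y).
\end{equation}
This is a disk bounded by the four edges given by the corners of $r$. Its interior misses every graph that has no point in $\operatorname{int}r$.

Suppose a grid diagram $R$ meets $r$ in exactly one corner, two adjacent corners, or three corners. Suppose also that replacing these by the remaining corners gives a grid diagram. The replacement is an isotopy across $\Delta_r$, called a \textit{stabilization}, an \textit{exchange}, or a \textit{destabilization}, respectively. A stabilization has \textit{type I} if the corner it removes is the northeast or southwest corner of $r$, and \textit{type II} otherwise. It is \textit{small} if no row or column passes through $\operatorname{int}r$. The same terms apply to the inverse destabilization.

\begin{theorem}[\cite{Cro,Dyn}]\label{thm:cromwell}
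Any two grid diagrams of a link with numbered components are related by exchanges, small stabilizations, and small destabilizations that respect the numbering.
\end{theorem}

\begin{lemma}\label{lem:stab}
A type I stabilization of a component preserves $\lambda_+$ and increases $\lambda_-$. A type II stabilization preserves $\lambda_-$ and decreases $\lambda_+$.
\end{lemma}

\begin{proof}
By symmetry, assume that the component $C$ contains the southwest corner of $r$. Compute $\lambda_+$ using the translate $C'$ by $(-\epsilon,-\epsilon)$. Since $r$ misses $C'$, the stabilization of $C$ is an isotopy in the complement of $C'$. The translate of $r$ misses the stabilized $C$, so we may then stabilize $C'$ in the complement of $C$. Hence $\lambda_+$ is unchanged, and $\lambda_-$ increases by \eqref{eq:lambda}.
\end{proof}

Call a move \textit{allowed} unless it is a type II destabilization. The next lemma is a grid form of an observation of Fuchs and Tabachnikov \cite{FT}.

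\begin{lemma}\label{lem:postpone}
If $R$ and $R'$ are grid diagrams of the same link with numbered components, then allowed moves take $R$ to a diagram obtained from $R'$ by type II stabilizations.
\end{lemma}

\begin{proof}
A small type II stabilization can be slid along its component by exchanges. Suppose it is made at the point $(x,y)$ along $[x,x+\epsilon]\times[y-\epsilon,y]$, and let $(x',y)$ be the other point in that row. The exchange along $[x+\epsilon,x'-\epsilon]\times[y-\epsilon,y]$ turns it into a small type II stabilization at the other end of the row. The southeast case, and sliding along a column, are symmetric.

Now let $S\to S'$ be an allowed move along $r$, and let $\widetilde S$ be a small type II stabilization of $S$. Every component has at least four points, so we can slide the stabilization to a point outside $r$. Once it is shrunk enough, the two moves commute. Thus allowed moves take $\widetilde S$ to a small type II stabilization of $S'$. By induction on $k$, the same holds for $k$ successive small type II stabilizations. Apply this along a sequence from Theorem~\ref{thm:cromwell}, skipping each type II destabilization. A skipped move merely increases $k$ by one.
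\end{proof}

\subsection{The Kauffman polynomial}
Let $\operatorname{span}F_L$ be the difference between the largest and smallest degrees of the Kauffman polynomial of $L$ in its framing variable. We quote two classical results.

\begin{theorem}[\cite{MB}]\label{thm:MB}
Every link satisfies $\alpha(L)\geq\operatorname{span}F_L+2$.
\end{theorem}

\begin{theorem}[\cite{Thi}]\label{thm:Thi}
If $D$ is a connected adequate diagram of $L$, then $c(L)=c(D)$ and $\operatorname{span}F_L\geq|s_AD|+|s_BD|-2$.
\end{theorem}

\section{Arc index of adequate links}\label{sec:adeq}

In this section, we construct the two drawings of an adequate diagram and prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:draw}
An $A$-adequate diagram $D$ is isotopic in the plane to the picture of a grid diagram with $|s_AD|$ northwest corners.
\end{lemma}

\begin{proof}
A \textit{pattern} in a plane rectangle $Z$ consists of disjoint circles and disjoint chords. Each chord joins two different members of the following list: the circles, the top of $Z$, and the bottom of $Z$. It meets them only at its ends. We claim that every pattern can be \textit{straightened}: an isotopy of $Z$ that fixes the top and preserves the other sides makes each circle a rectangle and each chord a vertical segment between horizontal sides.

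We induct on the number of circles, the case of no circles being clear. Extra chords may be added freely and erased at the end. Some circle $\gamma$ can be joined to the top by a chord. Otherwise every face along the top would be an empty strip reaching the bottom, and these strips would fill $Z$. Suppose two consecutive chords from $\gamma$ to the top enclose other circles. For the same reason one of those circles can be joined to the top, and we take it in place of $\gamma$. After finitely many steps, the chords from $\gamma$ to the top enclose only empty faces.

Pull $\gamma$ up along these chords until it is a thin rectangle just under the top of $Z$. Arrange that these chords are vertical and that all its other outer chords leave from its bottom side. The inside of $\gamma$ is a pattern with fewer circles, so straighten it. The part of $Z$ below the line through the bottom of $\gamma$ is also such a pattern, since none of its chords has both ends on that line. Straightening it proves the claim.

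Since $D$ is $A$-adequate, the circles of $s_AD$, with one chord for each crossing, form a pattern. Straighten it, and pinch the vertical sides of each rectangle to cusps. Turn each chord back into a crossing. Its $A$-resolution is horizontal, so the strand that descends from left to right is on top. Now flatten the picture and rotate it clockwise by $\pi/4$. Between cusps, every strand runs from northwest to southeast, and the overstrand is the steeper one at each crossing. Replace the strands by staircases, with overstrands vertical and understrands horizontal at the crossings. The staircases have only northeast and southwest corners. The northwest corners come from the left cusps, one for each circle.
\end{proof}

We next recall the invariant of Park and Seo \cite{PS}. Shade the regions of $D$ like a checkerboard. Let $G$ be the plane graph with a vertex for each shaded region and an edge for each crossing. Let $G_+$ be the spanning subgraph containing the edges at which the $A$-resolution merges the shaded regions, and let $G_-$ be the spanning subgraph containing the other edges. Deleting isolated vertices from $G_\pm$ gives $\widetilde G_\pm$. With $p_0$ denoting the number of components,
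\[\rho(D)=p_0(\widetilde G_+)+p_0(\widetilde G_-)-|V(\widetilde G_+)\cap V(\widetilde G_-)|.\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diagram $D$ is connected because $L$ is non-split. Theorems~\ref{thm:MB} and \ref{thm:Thi} give $\alpha(L)\geq|s_AD|+|s_BD|$ and $c(L)=c(D)\geq1$. In particular, $L$ is nontrivial.

By Lemma~\ref{lem:draw}, we can draw $D$ as a grid diagram $R$ with $|s_AD|$ northwest corners. Reflection in a vertical line interchanges the two resolutions. Applying the lemma to the reflection of $D$ and reflecting back gives a drawing $R'$ of $D$ with $|s_BD|$ northeast corners. Theorem~\ref{thm:two} now gives $\alpha(L)\leq|s_AD|+|s_BD|$.

The second equality is the count made in \cite{dVL}. The states $s_AD$ and $s_BD$ bound regular neighborhoods of $G_+$ and $G_-$. A connected plane graph with $v$ vertices and $e$ edges has $2-v+e$ faces, so
\[|s_AD|+|s_BD|=c(D)+2\bigl(p_0(G_+)+p_0(G_-)-|V(G)|\bigr).\]
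Each vertex outside $V(\widetilde G_+)\cap V(\widetilde G_-)$ is isolated in exactly one of $G_+$ and $G_-$. Hence the expression in parentheses equals $\rho(D)$.
\end{proof}

\section{Tiled annuli}\label{sec:annuli}

This section proves Theorem~\ref{thm:two}. Let $L$, $D$, $R$, and $R'$ be as in its statement, and number the components by an index $j$. Corresponding components $R_j$ and $R'_j$ have the same writhe $w_j$. Put $a_j=a(R_j)$ and $b_j=b(R'_j)$, so that $a=\sum a_j$ and $b=\sum b_j$.

\subsection{Parallel grid diagrams}
We first place stabilizations of $R$ and $R'$ side by side.

\begin{lemma}\label{lem:parallel}
There is a grid diagram $P\cup Q$, where $P$ represents $L$, that bounds disjoint annuli $F_j$ with $\partial F_j=P_j\cup Q_j$. The annulus $F_j$ has framing $w_j$, and
\begin{align*}
\lambda_+(P_j)&=w_j-a_j, & \lambda_-(P_j)&\geq w_j,\\
\lambda_-(Q_j)&=w_j+b_j, & \lambda_+(Q_j)&\leq w_j.
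\end{align*}
\end{lemma}

\begin{proof}
Start with $P=R$, and let $Q$ be a blackboard parallel of its plane picture. These cobound annuli with framings $w_j$. By Lemma~\ref{lem:postpone}, allowed moves take $Q$ to a diagram obtained from $R'$ by type II stabilizations. We keep the rows and columns of $P$ distinct from all those used in these moves. It suffices to perform each move in the complement of $P$, after type I stabilizations of $P$ in the complement of $Q$. The link type of $P\cup Q$ is then unchanged, and the four conditions follow from \eqref{eq:lambda} and Lemma~\ref{lem:stab}.

Let $r=[x,x']\times[y,y']$ be the rectangle of the next move. Since the move is allowed, its northeast or southwest corner is not in $Q$. By symmetry, assume this is the northeast corner. If $r$ contains points of $P$, choose one, $(u,v)$, with no other such point weakly to its northeast. For small $\epsilon$, the rectangle $[u,x'+\epsilon]\times[v,y'+\epsilon]$ meets $P\cup Q$ only in $(u,v)$. The type I stabilization along it replaces $(u,v)$ by three points outside $r$. Repeat until $r$ misses $P$, and then perform the move on $Q$.
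\end{proof}

\subsection{Tilings}
We now replace the annuli by a combinatorial object.

\begin{definition}
A \textit{tiling} consists of a finite set $N\subset T$ and the following data.
\begin{enumerate}
\item Each component $N_j$ of the graph $N$ is embedded in a $2$-sphere, with two distinct faces \textit{marked} as inner and outer.
\item Each unmarked face is a quadrilateral and is assigned a rectangle, its \textit{tile}. The tile meets $N$ exactly in its four corners, and these are the four edges of the face.
\item Each edge has a sign. The northwest and southeast corners of every tile are positive, and the other two are negative.
\end{enumerate}
A \textit{core} is a union of cycles, one in each $N_j$, each separating the two marked faces. The \textit{weight} of $N_j$ is the number of negative edges in the boundary walk of its inner face plus the number of positive edges in the boundary walk of its outer face. The weight of $N$ is the sum of these weights.
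\end{definition}

Different faces have different boundaries when they are unmarked, since otherwise they would fill their sphere. Two tiles with a common corner lie in opposite quadrants at that point. Indeed, the sign leaves only the same or the opposite quadrant, and in the same quadrant one tile would have a corner inside a side of the other.

\begin{lemma}\label{lem:core}
All cores of a tiling are grid diagrams of the same link.
\end{lemma}

\begin{proof}
Suppose two tiles $I\times J$ and $I'\times J'$ have overlapping interiors. Neither contains a corner of the other except as a common corner. So, after interchanging them if necessary, $I'\subset\operatorname{int}I$ and $J\subset\operatorname{int}J'$. Then $d_I/d_J>d_{I'}/d_{J'}$ on the overlap. Thus the disks \eqref{eq:disk} of the tiles have disjoint interiors. Together with $N$, they form an embedded copy in $S^3$ of the spheres minus their open marked faces. Any core can be isotoped across these disks to the innermost core.
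\end{proof}

If this link is $L$, we call $N$ a \textit{tiling of $L$}.

\begin{lemma}\label{lem:tiling}
The link $L$ has a tiling of weight $2a+2b$.
\end{lemma}

\begin{proof}
Let $K=P\cup Q$ and $F=\bigcup F_j$ be as in Lemma~\ref{lem:parallel}. We round off the arcs of $K$ at the centers of their pages.

\textbf{Step 1} (collars). We build a collar on each component $C$ of $K$, following the disks and bands of \cite{BM}. Orient $C$. At each of its binding points, take a small sector perpendicular to the binding, sweeping from the page of the incoming arc forward to the page of the outgoing arc.

Along an arc of $C$ from $x$ to $x'$, consider four normal directions in cyclic order: (1) toward earlier pages, (2) toward the side of the page containing $[x,x']$, (3) toward later pages, and (4) toward the side containing $[x',x]$. The sector at $x$ lies in direction (1), and the sector at $x'$ lies in direction (3). Join them by a narrow strip that makes a steady half turn through (2) or through (4). Call the arc \textit{positive} or \textit{negative} accordingly. The strip is tangent to the page at one point of the arc.

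Along the arc, the direction of translation by $(\epsilon,\epsilon)$ turns from (2) through (3) to (4), so it stays a quarter turn away from a positive strip. The direction of translation by $(\epsilon,-\epsilon)$ turns from (2) through (1) to (4), so it stays a quarter turn away from a negative strip. Hence the collar has framing $\lambda_+(C)$ if all arcs are positive, and $\lambda_-(C)=\lambda_+(C)+n(C)$ if all are negative. Changing one sign changes the framing by one, so $k$ negative arcs give the framing $\lambda_+(C)+k$.

By Lemma~\ref{lem:parallel}, we can choose the signs to give the framing $w_j$ on both $P_j$ and $Q_j$. Then $P_j$ has $a_j$ negative arcs and $Q_j$ has $b_j$ positive arcs. Isotope $F$, fixing $K$, so that it contains these collars.

\textbf{Step 2} (stars). Put the rest of $F$ in general position. It then meets the binding at the centers of finitely many small perpendicular disks. Elsewhere $y$ is a Morse function on it, with critical points in distinct pages that contain no arc of $K$. A regular page meets $F$ in closed curves, which we ignore, and in disjoint arcs, which match some binding points in pairs. As $y$ increases, this matching changes in only two ways.
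\begin{enumerate}
\item[(i)] There is a saddle whose four separatrices all run to the binding. They form a \textit{star} with four ends. Two opposite pairs of neighboring ends are replaced in the matching by the other two.
\item[(ii)] The page contains an arc of $K$ from $x$ to $x'$. One more curve in $F$ leaves the point of tangency, and it must run to a third binding point $x''$. This gives a star with three ends, and the pair $\{x,x''\}$ is replaced by $\{x'',x'\}$. The point $x''$ lies in $[x,x']$ exactly when the arc is positive.
\end{enumerate}

Record the matching at each $y$ by straight chords in a fixed round disk, and record each star by the convex hull of its ends. The chords not involved in a star miss its hull. Choose a point $p(y)$ of the disk, continuous in $y\in S^1$, that lies in the interior of the hull whenever the page $y$ contains a star. Choose it to meet the chords only by crossing them, at finitely many regular values of $y$. At each such value, declare the corresponding arc in $F$ to be a star with two ends. Now set
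\[N=\{(x,y)\mid\text{the page $y$ contains a star with an end at $x$}\}.\]
The union of the stars is a copy of the graph $N$ drawn on $F$, and it contains $K$.

\textbf{Step 3} (tiles). Consider an angle of $F$ at a column $x$, between consecutive edges $(x,y)$ and $(x,y')$. Throughout the interval from $y$ to $y'$, the point $x$ is matched with one point $x'$, and $p$ stays on one side of the chord $xx'$. One of these two things changes at every star ending at $x$, so $y\neq y'$. The rows $y$ and $y'$ are also consecutive at $x'$. Therefore the $4$-cycle $x,y,x',y'$ runs parallel to a boundary curve of a regular neighborhood of $N$ in $F$. Every boundary curve other than those in $K$ arises in this way.

Let $I$ be the arc of the binding cut off by the chord $xx'$ on the side away from $p$. The hull of each star in $[y,y']$ contains the current position of $p$. It either misses the chord, or belongs to the page $y$ or $y'$ and has the chord as a side (or equals it). So $I\times[y,y']$ meets $N$ exactly in its corners. This is the tile of the $4$-cycle.

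An edge $(x,y)$ outside $K$ is a corner of two tiles, one ending and one starting at the row $y$. They lie on opposite sides of the column $x$. For a star with three or four ends, this is because they are cut off by the two sides of the hull at $x$. For a star with two ends, it is because $p$ crosses the chord. Hence the signs required of a tiling are well defined.

In case (ii), a positive arc has the tiles $[x,x'']\times[\,\cdot\,,y]$ and $[x'',x']\times[y,\,\cdot\,]$, so both of its edges are positive. A negative arc has the tiles $[x'',x]\times[\,\cdot\,,y]$ and $[x',x'']\times[y,\,\cdot\,]$, so both of its edges are negative.

\textbf{Step 4} (faces). Let $N_j$ be the component of $N$ containing $P_j$. If it did not contain $Q_j$, one of the $4$-cycles of Step 3 would be essential in $F_j$. Replacing $P_j$ by this cycle would give a diagram of $L$ in which one component is the set of corners of a tile $r$. That component bounds the disk $\Delta_r$, which misses the other components. This is impossible, since $L$ is nontrivial and non-split.

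So $N_j$ contains $P_j\cup Q_j$. Discard any other components of $N$, and cap off $F_j$ with an inner face along $P_j$ and an outer face along $Q_j$. The remaining faces of $N_j$ are bounded by the $4$-cycles of Step 3. We obtain a tiling with core $P$, in which $N_j$ has weight $2a_j+2b_j$.
\end{proof}

\subsection{Simplifying a tiling}
One reduction moves the link, so we treat it separately.

\begin{lemma}\label{lem:wrinkle}
Suppose a tiling of $L$ has a vertex of degree two with a tile on each side. Then $L$ has a tiling with the same weight and fewer edges.
\end{lemma}

\begin{proof}
Interchanging $x$ and $y$ is a symmetry of $S^3$ that preserves signs. So assume that the vertex is a row $y_0$, with points in the columns $x$ and $x'$. The two tiles lie in opposite quadrants at these points. They are therefore
\[I\times[y_-,y_0]\quad\text{and}\quad I'\times[y_0,y_+],\]
where $I$ and $I'$ are the two arcs with ends $x$ and $x'$. The tiles have different boundaries, and neither has a corner inside a side of the other. Hence $y_-,y_0,y_+$ are distinct and occur in this cyclic order.

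Let $U$ be the set of rows strictly between $y_-$ and $y_0$, and let $V$ be the set strictly between $y_0$ and $y_+$. The points in $U$ lie over $\operatorname{int}I'$, and those in $V$ lie over $\operatorname{int}I$. The points in the row $y_-$ lie over $I'$, and those in $y_+$ lie over $I$.

Delete the row $y_0$. Then slide $y_-$ and $U$ up, and slide $V$ and $y_+$ down, until $y_-$ and $y_+$ merge; see Figure~\ref{fig:wrinkle}. In the sphere, this joins the two faces into a quadrilateral $x,y_-,x',y_+$ and collapses it to a path of length two. Edges that are identified have the same sign, opposite to that of the deleted edge in their column. So the signs and the weight are preserved.

\begin{figure}[h]
\begin{tikzpicture}[scale=.85]
\fill[black!15] (0,0) rectangle (2,1);
\fill[black!15] (2,1) rectangle (4,2);
\foreach \h in {0,1,2}{
  \draw (0,\h)--(4,\h);
  \foreach \k in {0,2,4}{\fill (\k,\h) circle (2pt);}}
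\foreach \k in {0,2,4,7,9,11}{\draw[dotted] (\k,-.2)--(\k,2.2);}
\node[left] at (-.1,0) {$y_-$};
\node[left] at (-.1,1) {$y_0$};
\node[left] at (-.1,2) {$y_+$};
\node at (3,.5) {$U$}; \node at (1,1.5) {$V$};
\node at (1,-.45) {$I$}; \node at (3,-.45) {$I'$};
\draw[->] (4.9,1)--(6.1,1);
\draw (7,1)--(11,1);
\foreach \k in {7,9,11}{\fill (\k,1) circle (2pt);}
\node at (8,.5) {$V$}; \node at (10,1.5) {$U$};
\node at (8,-.45) {$I$}; \node at (10,-.45) {$I'$};
\end{tikzpicture}
\caption{Removing a row of degree two. The left and right sides of each picture are identified.}
\label{fig:wrinkle}
\end{figure}

We check that every other tile $X\times Y$ remains a tile. If $x$ or $x'$ is interior to $X$, then $Y$ avoids $y_-$, $y_0$, and $y_+$. The rows in $Y$ therefore stay consecutive and in order. Otherwise, by symmetry, $X\subset I$. The tile has no corner on the row $y_-$, since it would then share a quadrant at a corner with $I\times[y_-,y_0]$. The new points over $I$ are the old ones, less the four corners of $I\times[y_-,y_0]$, with their rows in the same cyclic order. In both cases the tile acquires no new points.

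It remains to identify the link. Take a shortest core avoiding the old row $y_0$. Suppose it contains both $y_-$ and $y_+$, and so one of its cycles splits into two paths between them. One of these paths, closed up by $y_-,x,y_+$, winds around the inner face. By minimality, the other path has length two, so it passes through $x$ or $x'$. The two paths do not both have length two, since the quadrilateral above does not separate the marked faces.

Draw the arcs of this core in the rows $y_-$ and $U$ on the $I'$ side of the chord $xx'$. Draw those in $V$ and $y_+$ on the $I$ side. The slide is then an isotopy that rotates these arcs about the binding. If both $y_-$ and $y_+$ are used, their arcs end up in one page with one common endpoint. Push that endpoint off the binding to form a single arc. The result is a core of the new tiling, which is thus a tiling of $L$.
\end{proof}

\begin{proposition}\label{prop:short}
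If $L$ has a tiling of weight $W$, then $2\alpha(L)\leq W$.
\end{proposition}

\begin{proof}
Among the tilings of $L$ of weight at most $W$, choose $N$ with the fewest edges. Say that a vertex has \textit{type} $(t,m)$ if $t$ of its angles lie in tiles and $m$ lie in marked faces. Three types cannot occur.
\begin{itemize}
\item A vertex of type $(0,1)$ could be deleted, with its edge, without increasing the weight.
\item A vertex of type $(1,1)$ could be deleted, with its two edges, merging its tile into the marked face. In the boundary walk, one positive and one negative edge would be replaced by another such pair, so the weight would not change.
\item A vertex of type $(2,0)$ is excluded by Lemma~\ref{lem:wrinkle}.
\end{itemize}
The two edges at an angle of a tile have opposite signs, so $t$ is even when $m=0$. Hence $1-t/4-m/2\leq0$ at every vertex. If $N_j$ has $v$ vertices, $e$ edges, and $f$ tiles, then summing over its vertices gives
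\begin{equation}\label{eq:euler}
\sum\Bigl(1-\frac t4-\frac m2\Bigr)=v-e+f=0.
\end{equation}
So every vertex has type $(4,0)$, $(2,1)$, or $(0,2)$. We show that $N_j$ has a cycle separating the marked faces whose length is at most the weight of $N_j$.

Suppose some vertex has type $(0,2)$. Each of its neighbors has two marked angles, and so has the same type. Then $N_j$ is a single cycle, and its length equals its weight.

Otherwise, the marked faces are bounded by two disjoint cycles. The three edges at a vertex of type $(2,1)$ alternate in sign, so each of these cycles has constant sign. If the inner cycle is negative or the outer cycle is positive, that cycle has the required length.

Suppose instead that the inner cycle is positive and the outer one is negative. Each vertex of the inner cycle meets one negative edge, and every other vertex meets two. So there is a path of negative edges joining two vertices of the inner cycle. Together with an arc of that cycle, it bounds a disk made of tiles. In this disk, each interior vertex has four angles and each boundary vertex has two, except that the two ends of the path have one each. The sum in \eqref{eq:euler}, taken for the disk, is therefore $1/2$. But it equals the Euler characteristic $1$, a contradiction.

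These cycles form a core with at most $W$ edges. It is a grid diagram of $L$ with at most $W/2$ rows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
By Lemma~\ref{lem:tiling}, the link $L$ has a tiling of weight $2a+2b$. Proposition~\ref{prop:short} gives $\alpha(L)\leq a+b$. \qed

\end{document}
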